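# Exact thermodynamic curvature of the super-exchange kagome Ising model and its divergence along critical lines

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the thermodynamic curvature $R$ of Fisher's super-exchange Ising model in closed form at every temperature and magnetic field. We prove that $R>0$ in the whole paramagnetic phase and $R<0$ in the whole ordered phase. The divergence $R\simeq A/(t\ln|t|)$, previously derived at zero field without its amplitude, is established along the entire critical line, with exact amplitude and an expansion accurate up to a bounded remainder. It is an instance of a general law: if the parameter space contains no ordering field, $R$ is asymptotic to the logarithmic derivative of the specific heat times a mean curvature of the critical surface. We prove this law for the full three-parameter kagome model. A sum rule, valid in every spatial dimension, shows that the failure of the standard scaling $R\sim|t|^{\alpha-2}$ is not an effect of two dimensions.

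## 1. Introduction

The second derivatives of a thermodynamic potential define a Riemannian metric on the space of equilibrium states [1–3]. Its scalar curvature $R$ vanishes for the classical ideal gas and diverges at critical points. For a magnet in its ordering field, the scaling form of the free energy gives

$$R\sim\xi^{d}\sim|t|^{\alpha-2}\qquad(\alpha>0).\tag{1}$$

Here $\xi$ is the correlation length, $d$ the spatial dimension, $t$ the distance from criticality and $\alpha$ the specific heat exponent [2]. Janke, Johnston and Kenna showed that for $\alpha<0$ this is replaced by $R\sim t^{-2}$ [4].

Few two-dimensional models are solved in a field. One is Fisher's super-exchange antiferromagnet [5], which was extended to the kagome lattice by Azaria and Giacomini and by Lu and Wu [6]. Mirza and Talaei [7] studied the curvature of the Fisher case. They derived $R\sim1/(t\ln|t|)$ at zero field, and observed in plots that $R$ has opposite signs in the two phases. They read the exponent as $\alpha-1$ and suggested that the departure from Eq. (1) is related to the dimension. This suggestion is repeated in a later study of the extrinsic curvature [8], and the exponent $\alpha-1$ is still the quoted result [9].

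Erdmenger, Grosvenor and Jefferson [10] also found a divergence with opposite signs, in the coupling plane of the zero-field anisotropic Ising model. The finite-size exponent proposed in [11] concerns a different manifold, with one coordinate per bond.

In this Letter we determine the curvature of these super-exchange models and explain the anomaly. For the Fisher model we derive a closed form, Eq. (10), its sign at every state, Eq. (15), and its expansion along the whole critical line, Eq. (18). We then derive a general formula near a critical surface, Eq. (23). It shows that the power of $|t|$ is $-1$ for all $0\le\alpha<1$, rather than $\alpha-1$. We verify its hypotheses for the kagome model with all couplings present, Eq. (27), and we exclude Eq. (1) for the Fisher model in every dimension, Eq. (28).

Section 2 describes the model and Section 3 contains the results. The longer calculations are in three appendices.

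## 2. The kagome Ising model in a magnetic field

Each triangle of the kagome lattice carries two magnetic spins $\sigma_1,\sigma_2$ and one non-magnetic spin $\sigma_3$, with energy

$$-J_1\sigma_1\sigma_2+J(\sigma_2\sigma_3-\sigma_3\sigma_1).\tag{2}$$

A field $H$ acts on the magnetic spins only. We put $b=\beta J>0$, $b_1=\beta J_1$ and $h=\beta H$, and write $f$ for the thermodynamic limit of $\ln Z$ per magnetic spin.

The Fisher model is the case $b_1=0$. The non-magnetic spins then form a square lattice with one magnetic spin on each bond. Summing over that spin gives

$$2\cosh[h\pm b(\sigma+\sigma')]=2\cosh h\;e^{r(1+\sigma\sigma')\pm h_0(\sigma+\sigma')},\qquad e^{4r}=1+\frac{\sinh^22b}{\cosh^2h},\tag{3}$$

for a suitable $h_0$. Each site meets two bonds of each sign, so $h_0$ cancels [5]. Introduce

$$u=\ln\frac{\sinh2b}{\cosh h},\qquad z=e^{2u}=e^{4r}-1,\qquad w=\cosh^2h .$$

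Then

$$f=\ln(2\cosh h)+F(u),\qquad F=r+\tfrac12\phi(r),\tag{4}$$

where $\phi$ is the reduced free energy of the zero-field square lattice with coupling $r$.

The nearest-neighbour correlation $\varepsilon=\frac12\,d\phi/dr$ is given by Onsager's formula [12],

$$\varepsilon=\tfrac12\coth2r\Big[1+\frac2\pi\tilde\kappa K(\kappa)\Big],\qquad \kappa=\frac{2\sinh2r}{\cosh^22r},\qquad\tilde\kappa=2\tanh^22r-1 .\tag{5}$$

Here $K$ is the complete elliptic integral of the first kind. The critical line is $z=z_c=2+2\sqrt2$, and the ordered phase is $z>z_c$. We measure the distance from this line by

$$t=u-u_c=\ln\frac{\sinh2b}{\sqrt{2+2\sqrt2}\,\cosh h}.\tag{6}$$

Primes on functions of $u$ denote $d/du$. We shall use

$$m=F'=\frac{z(1+\varepsilon)}{2(1+z)},\qquad \eta=\frac{1-\varepsilon}2,\qquad\psi=z\eta=z-(1+z)m .\tag{7}$$

Since $\varepsilon$ increases with $r$, we have $0<m<1$ and $m'>0$. The singularity of the specific heat is that of $m'$.

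## 3. Thermodynamic curvature

We use the Fisher–Rao metric $g_{ij}=f_{ij}$, where subscripts denote derivatives with respect to the reduced couplings. The scalar curvature of such a metric is [13]

$$R=\tfrac14\,g^{ip}g^{jq}g^{ks}\,(f_{ijk}f_{pqs}-f_{ipk}f_{jqs}).\tag{8}$$

Spheres have $R>0$, which is the convention of [4,7]. In the $(b,h)$ plane Eq. (8) becomes

$$R=-\frac1{2(\det g)^2}\begin{vmatrix}f_{bb}&f_{bh}&f_{hh}\\f_{bbb}&f_{bbh}&f_{bhh}\\f_{bbh}&f_{bhh}&f_{hhh}\end{vmatrix}.\tag{9}$$

### 3.1. Closed form for the Fisher model

The determinant is evaluated in Appendix A. At every point off the critical line,

$$\boxed{\,R=\frac{w\,m'}{2\Delta^2}\left[\frac{z}{1+z}\,W'-w\,\psi^2(\ln\eta)''\right]}\tag{10}$$

where

$$W=\frac{1+\varepsilon}2+\frac z4\Big(\frac{d\varepsilon}{dr}-1+\varepsilon^2\Big),\qquad \Delta=\frac{zW}{(1+z)^2}+w\psi m'=(1+w\psi)m'-m(1-m).\tag{11}$$

The functions $m,\eta,\psi,W$ depend on $u$ alone. Griffiths' inequality [14] gives $d\varepsilon/dr\ge1-\varepsilon^2$. Hence $W\ge\frac12$ and $\Delta>0$.

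### 3.2. Sign of the curvature

For $|\zeta|<\zeta_c=(\sqrt2-1)/2$ define

$$\mathcal E(\zeta)=\frac12-\frac{1+2\zeta}4\Big[1+\frac2\pi(1-k)K(k)\Big],\qquad k=4\zeta(1+\zeta).$$

Appendix B proves that

$$\mathcal E(\zeta)=\sum_{j\ge2}c_j\zeta^j=2\zeta^2+2\zeta^3+6\zeta^4+\cdots,\qquad c_j>0\ \text{ for all } j\ge2.\tag{12}$$

This one series describes both phases. Put $k=\min(\sinh^22r,\sinh^{-2}2r)$. Landen's transformation gives $\tilde\kappa K(\kappa)=\pm(1-k)K(k)$, with the upper sign in the ordered phase. Equation (5) therefore becomes

$$\eta=\mathcal E(1/z)\qquad(t>0),\tag{13}$$

$$\varepsilon=\tanh r+\frac{\mathcal E(\sinh^2r)}{\sinh r\cosh r}\qquad(t<0).\tag{14}$$

*Ordered phase.* Here $\eta=\sum c_je^{-2ju}$ is a positive combination of distinct exponentials, so $(\ln\eta)''>0$. With $\zeta=1/z$ we have $d\varepsilon/dr=8\zeta(1+\zeta)\,d\eta/d\zeta$, and Eq. (11) gives

$$W=1+(1+\zeta)\sum_{j\ge2}(2j-1)c_j\zeta^{j-1}+\frac{\eta^2}{\zeta}.$$

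This is a power series in $\zeta=e^{-2u}$ with positive coefficients, so $W'<0$. Both terms in Eq. (10) are negative.

*Paramagnetic phase.* Equation (14) can be written as

$$\varepsilon=(\sinh2r-\tanh r)+\big(\tfrac12\sinh2r-\tanh r\big)\sum_{j\ge3}c_j\sinh^{2j-4}r .$$

For $r>0$, the two bracketed functions and the powers of $\sinh r$ are positive, increasing and convex. Sums and products preserve these properties. Thus $d\varepsilon/dr$ increases from its value $1$ at $r=0$.

It follows that $d\varepsilon/dr-1+\varepsilon^2$ is positive and increasing, so $W'>0$. Moreover,

$$-(\ln\eta)'=\frac{z}{2(1+z)}\cdot\frac1{1-\varepsilon}\cdot\frac{d\varepsilon}{dr}$$

is a product of positive increasing factors, so $(\ln\eta)''<0$. Both terms in Eq. (10) are positive.

We have proved that, for all $b>0$ and all real $h$,

$$\boxed{\,R>0\ \text{ if } t<0,\qquad R<0\ \text{ if } t>0.\,}\tag{15}$$

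In particular $R$ has no zeros, and its sign identifies the phase.

### 3.3. Behaviour along the critical line

Put $y=1/(1+z)$, so that $y'=-2y(1-y)$. Equations (5) and (7) give

$$m=\frac{3-y}4+\frac{1+y}{2\pi}\,\tilde\kappa K(\kappa),\qquad\tilde\kappa=1-\frac{8y}{(1+y)^2}.$$

At criticality $y=3-2\sqrt2$, $m=\psi=1/\sqrt2$ and $\tilde\kappa'=1+y=4-2\sqrt2$. Near this point

$$K(\kappa)=k_1(\tilde\kappa^2)\ln(4/|\tilde\kappa|)+k_2(\tilde\kappa^2),$$

with $k_1,k_2$ analytic, $k_1(0)=1$ and $k_2(0)=0$. We may therefore differentiate term by term, which gives

$$m'=\omega L+O(tL),\qquad m''=-\frac\omega t+O(L),\tag{16}$$

where

$$\omega=\frac{4(3-2\sqrt2)}\pi,\qquad L=\ln\frac{2+\sqrt2}{|t|}-1+\frac{\pi(\sqrt2-1)}4 .$$

The expanded form (A.2) of the curvature shows that, for large $m'$,

$$R=\frac{A\,m'm''+2A^2m'^3}{(m'-\mu)^2}+O(1),\qquad A=\frac{w(1+z)}{2(1+w\psi)},\qquad\mu=\frac{m(1-m)}{1+w\psi}.\tag{17}$$

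The remainder is uniform in $w\ge1$. Also uniformly, $A$ and $\mu$ differ from their values at $t=0$ by $O(tL)$. Inserting Eq. (16), we obtain

$$\boxed{\,R=-\frac{A_c\,L}{t\,(L-L_0)^2}+2\omega A_c^2\,L+O(1)\,}\tag{18}$$

with

$$A_c=\frac{4+3\sqrt2}{2\,(1+\sqrt2\,\mathrm{sech}^2h)},\qquad L_0=\frac{\pi(1+\sqrt2)}{4\,(2+\sqrt2\cosh^2h)}.\tag{19}$$

Equation (18) contains every divergent term. It holds on both sides of the line and uniformly in $h$, up to the zero-temperature end $H=2J$.

To leading order $R\simeq A_c/(t\ln|t|)$. The amplitude rises from $(2+\sqrt2)/2$ at $h=0$ to $(4+3\sqrt2)/2$ as $h\to\infty$. At zero field $t\simeq\sqrt{2+2\sqrt2}\,(b-b_c)$, so the law of [7] takes the precise form

$$R\simeq\frac{\sqrt{1+\sqrt2}}{2\,(b-b_c)\ln|b-b_c|}.\tag{20}$$

### 3.4. Curvature near a general critical surface

Consider any system with $n\ge2$ reduced couplings $x$. Suppose that near a critical point $x_c$

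$$f(x)=p(x)+G\big(t(x)\big),\tag{21}$$

where $p$ and $t$ are smooth, $t(x_c)=0$ and $dt\neq0$. We make two further assumptions:

1. $G$ is smooth for $t\ne0$, $G'$ is continuous at $0$, and $G''\to+\infty$ as $t\to0$.
2. The eigenvalues of $g$ are bounded below by a positive constant near $x_c$.

Equation (21) is the usual description of a transition when none of the couplings is an ordering field, as in the geometric picture of Griffiths and Wheeler [15].

The metric is $g=G''\,dt^2+\gamma$, where $\gamma_{ij}=p_{ij}+G't_{ij}$ is continuous at $x_c$. At a point $x$, choose $g$-orthonormal vectors $e_1,\dots,e_{n-1}$ tangent to the level set of $t$. Choose $e_0$ orthogonal to them with $dt(e_0)=1$. These orthogonality conditions involve only $\gamma$, so the vectors stay bounded by assumption 2. Also $C=g(e_0,e_0)=G''+O(1)$.

Let $t_{ab}$ be the components of the Hessian of $t$ in this frame, with $a,b,c$ running from $1$ to $n-1$. Define

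$$\mathcal H=\sum_a t_{aa}.\tag{22}$$

This is the mean curvature of the level set, measured with the fluctuations tangent to it. It extends continuously to the critical surface.

In this frame the third derivatives of $f$ are

$$f_{000}=G'''+O(G''),\qquad f_{00a}=O(G''),\qquad f_{0ab}=G''t_{ab}+O(1),\qquad f_{abc}=O(1).$$

The two terms $f_{000}^2/C^3$ in Eq. (8) cancel exactly. What remains is

$$4R=-\frac{2f_{000}}{C^2}\sum f_{0aa}+\frac{3\sum f_{0ab}^2-(\sum f_{0aa})^2}{C}+\frac{3\sum f_{00a}^2}{C^2}+\sum f_{abc}^2-\sum_a\Big(\frac{f_{00a}}C+\sum_bf_{abb}\Big)^2 .$$

The last three terms are bounded. Hence

$$\boxed{\,R=-\frac{G'''}{2G''}\Big[\mathcal H+O\Big(\frac1{G''}\Big)\Big]+\frac{G''}4\Big(3\sum t_{ab}^2-\mathcal H^2\Big)+O(1).\,}\tag{23}$$

Let $\mathcal H_c=\mathcal H(x_c)\ne0$, and suppose that the singularity of $G''$ may be differentiated once. Then

$$R\simeq\frac{\alpha\,\mathcal H_c}{2t}\quad\text{if } G''\sim|t|^{-\alpha},\ 0<\alpha<1,\qquad\quad R\simeq-\frac{\mathcal H_c}{2t\ln|t|}\quad\text{if } G''\sim\ln\frac1{|t|}.\tag{24}$$

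The exponent $\alpha$ therefore enters the amplitude and not the power, and $d$ does not appear. Since $1/t$ is odd, $R$ changes sign across the surface. The sign on each side is fixed by the direction in which the surface bends.

For the Fisher model $\mathcal H=-2A$, and Eq. (23) reproduces Eq. (17). More generally, for an antiferromagnet of the form (21) with Néel line $\beta_c(h)$, the zero-field value is $\mathcal H_c=-f_{hh}^{-1}\,d^2\beta_c/dh^2$. The amplitude of $R$ is then fixed by the bending of the phase boundary and the critical uniform susceptibility.

### 3.5. The kagome model with $J_1\ne0$

For general $b_1$ put $B=e^{-4b_1}\cosh^22b$ and

$$\tau=\ln\frac{e^{-4b_1}\sinh^22b}{2\cosh h\,\sqrt{\sinh^2h+B}}.\tag{25}$$

The critical surface of Lu and Wu [6] is $\tau=0$, and $\tau>0$ in the ordered phase. Appendix C proves three facts at every point of this surface.

First, there are smooth functions $p$ and $a>0$ such that locally

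$$f=p-a\,\tau^2\ln|\tau|.\tag{26}$$

Second, $g$ is uniformly positive definite. Third, the Hessian of $\tau$ is negative definite on the tangent plane.

The first two facts give Eq. (21) and its assumptions, with $t=\sqrt a\,\tau$ and $G=-t^2\ln|t|$. The third shows that $\mathcal H_c$, computed from $\tau$, is strictly negative. The factor $\sqrt a$ cancels between $\mathcal H_c$ and $t$ in Eq. (24). At every critical point we therefore have

$$\boxed{\,R\simeq\frac{|\mathcal H_c|}{2\,\tau\ln|\tau|},\qquad\mathcal H_c\neq0.\,}\tag{27}$$

This holds for the curvature of the full space $(b,b_1,h)$. It also holds for the curvature of each physical plane $(\beta,\beta H)$ at fixed $J_1/J$, with $\mathcal H_c$ computed in that plane. Both signs of $J_1$ are included, and in particular the frustrated case $J_1>0$.

### 3.6. Role of the dimension

The Fisher model can be defined on $\mathbb Z^d$ for any $d\ge2$. Place a magnetic spin on each bond, and let the sign in Eq. (3) alternate along each lattice line. The induced fields cancel again, so Eq. (4) holds with $\phi/2$ replaced by $\phi_d/d$, where $\phi_d$ is the free energy of the $d$-dimensional Ising model.

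The function $\phi_d$ is analytic in the whole paramagnetic phase [16]. Equations (10), (11) and (A.2) remain valid there, because their derivation does not use Onsager's formula.

Fix $h$, and let $u$ increase from some $u_0$ towards the critical value $u_c$. Since $W\ge\frac12$ and $\psi$ is bounded away from zero, $\Delta$ lies between two positive multiples of $1+m'$. The quantity $\mathcal N$ in Eq. (A.2) equals $(1+z)\Delta'+O(1+m'^2)$. Using $(1+w\psi)m'=\Delta+m(1-m)$, we find

$$\frac RA=\Big[\ln\Delta-\frac{m(1-m)}\Delta\Big]'+O(m').$$

Because $\int m'\,du\le1$, integration yields the sum rule

$$\boxed{\,\int_{u_0}^{u}\frac RA\,du=\ln\big(1+m'(u)\big)+O(1).\,}\tag{28}$$

Suppose that $|tR|/A\ge1+\delta$ for some $\delta>0$ and all small $|t|$. By continuity $R$ then has a fixed sign. If $R<0$, the left side of Eq. (28) tends to $-\infty$, which is impossible. If $R>0$, then $1+m'\ge\text{const}\,|t|^{-1-\delta}$, which contradicts the integrability of $m'$.

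Thus $\liminf|tR|/A\le1$ in every dimension, where $A$ is bounded. No assumption on critical exponents has been made. Equation (1) is excluded for every $\alpha<1$.

Conversely, a $t^{-2}$ divergence returns in $d=2$ once the ordering field is included. Let a field $h_s$ act on the non-magnetic spins of the Fisher model, and put $\chi(u)=f_{h_sh_s}$. At $h_s=0$ and $t<0$, all derivatives of odd order in $h_s$ vanish. Equation (8) then gives the curvature of the space $(b,h,h_s)$ as

$$R_3=R+\tfrac12\,g^{ij}\,\partial_i\ln\chi\;\partial_j\ln(\chi/\det g),\qquad i,j\in\{b,h\}.\tag{29}$$

Here $g^{ij}u_iu_j=1/(m'-\mu)$ and $g^{ij}u_i\,\partial_j\ln\det g=O(1/tL^2)$. If the law $\chi\sim|t|^{-7/4}$ [17] may be differentiated once, as is customarily assumed, then

$$R_3\simeq\frac{49}{32\,\omega\,t^2L}.$$

This is the mechanism behind Eq. (1) [2,4]. The same model thus shows both powers, according to whether the ordering field is one of the coordinates.

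## 4. Conclusion

The curvature of the Fisher model is given exactly by Eq. (10). It is positive throughout the paramagnetic phase and negative throughout the ordered phase. Equation (18) gives all its divergent terms at every field. The law $1/(t\ln|t|)$ holds, with nonzero amplitude, on the entire critical surface of the kagome model.

The anomaly found in [7] arises because the uniform field moves the transition instead of destroying it. The most singular contributions to $R$ then cancel, and the leading survivor measures the bending of the phase boundary.

For models other than those treated here, Eq. (24) is conditional on the form (21). The estimate of $R_3$ is conditional on differentiating the susceptibility law. Whether the global sign rule (15) extends to $J_1\ne0$ away from the critical surface remains open.

## Appendix A. Evaluation of the determinant

Take $h\neq0$; the case $h=0$ follows by continuity. Divide each $b$-derivative by $2\coth2b$ and each $h$-derivative by $\tanh h$. This leaves Eq. (9) unchanged.

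Put $P=\mathrm{sech}^22b$, $Q=\mathrm{csch}^2h$ and $\bar m=1-m$. By Eq. (4), the matrix in Eq. (9) becomes

$$M=\begin{pmatrix}m'-mP&-m'&m'+\bar mQ\\ m''-3m'P+2mP&-m''+m'P&m''-m'Q\\ -m''+m'P&m''-m'Q&-m''+3m'Q-2\bar mQ\end{pmatrix}.$$

Apply the following operations in order:

1. Add row 2 and twice row 1 to row 3.
2. Add twice row 1 to row 2.
3. Add column 1 and twice column 2 to column 3.
4. Add column 2 to column 1.

With $\Sigma=P+Q$, $\delta=P-Q-2$ and $E=\bar mQ-mP$, the result is

$$\det M=m'\begin{vmatrix}-mP&-m'&E\\-2m'P&-m''+m'(P-2)&2\bar mQ-m'\Sigma\\-\Sigma&\delta&0\end{vmatrix}.$$

Expanding along the last row gives

$$-\det M=m'\big\{\Sigma Em''+\Sigma^2m'^2+PQ\,[(2m-1)\Sigma+2\delta]\,m'-2\delta\,m\bar m\,PQ\big\}.\tag{A.1}$$

Since $1/P=1+zw$ and $1/Q=w-1$, we have

$$\Sigma=PQ\,w(1+z),\qquad\delta=PQ\,w(z-1-2zw),\qquad E=PQ\,(1+w\psi).$$

The rescaled metric has determinant $m'E-m\bar mPQ=PQ\,\Delta$. Therefore

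$$R=\frac{wm'\mathcal N}{2\Delta^2},\tag{A.2}$$

where

$$\mathcal N=(1+z)(1+w\psi)m''+w(1+z)^2m'^2+(2m-1)(1+z)m'+2(z-1-2zw)D$$

and $D=m'-m\bar m$. From Eq. (7) and $r'=z/[2(1+z)]$ one finds $D=zW/(1+z)^2$.

The part of $\mathcal N$ independent of $w$ is

$$(1+z)D'+2(z-1)D=\frac{zW'}{1+z}.$$

For the rest, use $\psi'=2z\bar m-(1+z)m'$ and $\psi''=4z\bar m-4zm'-(1+z)m''$. The coefficient of $w$ in $\mathcal N$ is then

$$(1+z)\psi m''+(1+z)^2m'^2-4zD=\psi'^2-\psi\psi''=-\psi^2(\ln\eta)''.$$

The last step uses $\ln\psi=2u+\ln\eta$. This proves Eq. (10).

## Appendix B. Positivity of the coefficients

Let $x=\cos\theta_1\cos\theta_2$, with independent uniform angles, and write $\langle\cdot\rangle$ for the average. Odd moments vanish, and $\langle x^{2j}\rangle=\binom{2j}{j}^216^{-j}$. Hence $\frac2\pi K(k)=\langle(1-kx)^{-1}\rangle$.

The density of $x$ on $(-1,1)$ is bounded below:

$$\frac2{\pi^2}\int_{|x|}^1\frac{ds}{\sqrt{(1-s^2)(s^2-x^2)}}\ \ge\ \frac2{\pi^2}\int_{|x|}^1\frac{s\,ds}{\sqrt{(1-s^2)(s^2-x^2)}}=\frac1\pi .$$

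The definition of $\mathcal E$ now reads

$$\mathcal E=-\zeta+\frac{1+2\zeta}4\Big\langle\frac{1-x}x\Big(\frac1{1-kx}-1\Big)\Big\rangle ,$$

from which $c_0=c_1=0$.

Factor $1-kx=(1-\lambda_+\zeta)(1-\lambda_-\zeta)$, where $\lambda_++\lambda_-=4x$ and $\lambda_+\lambda_-=-4x$. Put $\Lambda_N=\lambda_+^N+\lambda_-^N$. Logarithmic differentiation in $\zeta$ gives

$$\frac{4x(1+2\zeta)}{1-kx}=\sum_{N\ge1}\Lambda_N\zeta^{N-1}.$$

It follows that, for $j\ge2$,

$$c_j=\frac1{16}\Big\langle\frac{1-x}{x^2}\,\Lambda_{j+1}\Big\rangle .\tag{B.1}$$

The $\Lambda_N$ obey $\Lambda_N=4x(\Lambda_{N-1}+\Lambda_{N-2})$, with $\Lambda_0=2$ and $\Lambda_1=4x$. Inserting $\langle(4x)^2\rangle=4$, $\langle(4x)^4\rangle=36$ and $\langle(4x)^6\rangle=400$ gives

$$c_2,\dots,c_6=2,\ 2,\ 6,\ 16,\ 54 .$$

Now let $N=j+1\ge8$. For $x>0$ the recurrence gives $\Lambda_N\ge(4x)^N$. This region contributes to the average in (B.1) at least

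$$\frac{4^N}\pi\int_0^1(1-x)x^{N-2}dx=\frac{4^N}{\pi N(N-1)}.$$

For $x<0$ the $\lambda_\pm$ are complex conjugates of modulus $2|x|^{1/2}$. Thus $|\Lambda_N|\le2^{N+1}|x|^{N/2}\le2^{N+1}x^4$. Since $1-x\le2$, this region contributes in absolute value at most

$$2^{N+2}\cdot\tfrac12\langle x^2\rangle=2^{N-1}.$$

For $N\ge8$ we have $2^{N+1}>\pi N(N-1)$, so the positive contribution is the larger. This proves Eq. (12).

## Appendix C. The kagome free energy near criticality

**The honeycomb representation.** On $\tau=0$, Eq. (25) gives $B>e^{-4b_1}\sinh^22b\ge2\sqrt B$, so $B>4$. Near the surface we may therefore define $\Gamma,\rho>0$ by

$$\cosh2\Gamma=\sqrt B,\qquad\rho\sinh2\Gamma=e^{-2b_1}\sinh2b.$$

We follow the transformation of [6], written so that all weights are real. The weight of a triangle is

$$e^{b_1\sigma_1\sigma_2+b\sigma_3(\sigma_1-\sigma_2)}=\tfrac12e^{b_1}\sum_{s=\pm1}e^{\Gamma s(\sigma_1-\sigma_2)}(1+\rho s\sigma_3).$$

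Sum over $\sigma_3$ directly, and over $\sigma_1,\sigma_2$ using Eq. (3) with $b$ replaced by $\Gamma$. The induced fields cancel. Up to a positive analytic factor per site, we obtain a honeycomb model with bond weights $1+vss'$, $1+vss'$ and $1+v_1ss'$, where

$$v=\tanh r,\qquad e^{4r}=1+\frac{B-1}{\cosh^2h},\qquad v_1=\rho^2 .$$

In these variables $e^\tau=v_1\sinh2r$.

The dimer solution [18] applies to all positive $v,v_1$. It gives $f$ as an analytic function plus $(16\pi^2)^{-1}\int_0^{2\pi}\!\int_0^{2\pi}\ln\Xi\,d\theta\,d\varphi$, with

$$\Xi=\Xi_0+2v^2(1-v_1^2)[1-\cos(\theta+\varphi)]+2vv_1(1-v^2)(2-\cos\theta-\cos\varphi)$$

and $\Xi_0=(1-v^2)^2(1-e^\tau)^2$.

**The form of the singularity.** On $\tau=0$ we have $1-v^2=2vv_1$. With $\theta_\pm=(\theta\pm\varphi)/2$, this gives

$$\Xi=4v^2\big[\sin^2\theta_++v_1^2\sin^2\theta_-+v_1^2(\cos\theta_+-\cos\theta_-)^2\big].$$

The only zero on the torus is $\theta=\varphi=0$, and it is a nondegenerate minimum.

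The origin is a stationary point of $\Xi$ for all values of the couplings. The analytic Morse lemma with parameters therefore provides local coordinates $q\in\mathbb R^2$ in which $\Xi=\Xi_0+|q|^2$. The region outside a small disk $|q|^2\le s_0$ contributes a smooth function of the couplings.

After the angular integration, the disk contributes $\int_0^{s_0}j(s)\ln(\Xi_0+s)\,ds$. Here $j$ is analytic in $s$ and in the couplings, and $j(0)>0$. Write $\int_{-\Xi_0}^sj=(s+\Xi_0)\,\tilde\jmath(s)$, where $\tilde\jmath$ is analytic and $\tilde\jmath(0)>0$. Integration by parts leaves $-\tilde\jmath(0)\,\Xi_0\ln\Xi_0$ plus analytic terms. Since $\Xi_0/\tau^2$ is analytic and positive, Eq. (26) follows.

**Positivity of the metric.** We use a standard conditioning argument. For a direction $X$ in the space $x=(b,b_1,h)$, the Hessian of $\ln Z$ along $X$ is the variance of the conjugate observable.

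Condition on all spins except those of type $\sigma_1$. These are then independent, each in a local field $x\cdot\nu$ with $\nu=(\sigma_3+\sigma_3',\ \sigma_2+\sigma_2',\ 1)$. The variance is therefore at least

$$\sum\big\langle(X\cdot\nu)^2\,\mathrm{sech}^2(x\cdot\nu)\big\rangle,$$

where the sum runs over the type-1 sites.

Each configuration of the four neighbours has a probability bounded below, uniformly in the volume and locally uniformly in $x$. The possible vectors $\nu$ span $\mathbb R^3$. Hence $f-c|x|^2$ is locally convex for some $c>0$, and this property survives the thermodynamic limit.

**Convexity of the critical surface.** Put $\ell=\ln B$, $S=\sinh^2h$ and $\Phi(h,\ell)=\ln[(1+S)(S+e^\ell)]$. Then

$$\tau=-4b_1+2\ln\sinh2b-\ln2-\tfrac12\Phi,$$

and its Hessian is

$$-\big(8\,\mathrm{csch}^22b+4\Phi_\ell\,\mathrm{sech}^22b\big)db^2-\tfrac12\big(\Phi_{hh}dh^2+2\Phi_{h\ell}\,dh\,d\ell+\Phi_{\ell\ell}d\ell^2\big).$$

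Direct differentiation gives $0<\Phi_\ell\le1$ and

$$\Phi_{\ell\ell}=\frac{SB}{(S+B)^2},\qquad\Phi_{hh}\Phi_{\ell\ell}-\Phi_{h\ell}^2=\frac{2SB(B-1)}{(1+S)(S+B)^3}.$$

Since $B>4$, the Hessian of $\Phi$ is positive definite for $h\ne0$. At $h=0$ it equals $(2+2/B)\,dh^2$.

So the Hessian of $\tau$ is nonpositive, and it can vanish on a vector only if $db=dh=0$. No nonzero tangent vector has this form, because $\partial\tau/\partial b_1=-4+2\Phi_\ell\ne0$. The Hessian is therefore negative definite on the tangent plane.

**Restriction to fixed $J_1/J$.** The three properties pass to any plane $b_1=\lambda b$, provided that $d\tau$ does not vanish on that plane. For $h\ne0$ we have $\partial_h\tau\ne0$. For $h=0$,

$$\tau=-2\lambda b+\ln\frac{\sinh^22b}{2\cosh2b},$$

which can vanish only if $\lambda<1$. In that case $d\tau/db=4\coth2b-2\tanh2b-2\lambda>0$.
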